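\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Exchangeable pairs without the Stein equation]{Non-linear exchangeable pairs\\ without the Stein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page, self-contained proof of D\"obler's Wasserstein bound for normal approximation via non-linear exchangeable pairs. It needs no Markov generator, no Stein equation and no bounds on the solution of that equation. We rotate the given random variable into a normal one and swap the members of the pair once. The remainder is then the error of the trapezoidal rule for the derivative of the normal density. The same computation applies to random vectors, with a constant that does not depend on the dimension.
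\end{abstract}

\maketitle

\section{Introduction}\label{intro}
\subsection{Overview and motivation}
Let $Z$ be a standard normal random variable. The Wasserstein distance between the laws of an integrable random variable $W$ and of $Z$ is
\[d_\W(W,Z):=\sup_h\,\bigl|\E[h(W)]-\E[h(Z)]\bigr|,\]
where $h$ ranges over all $1$-Lipschitz functions. Stein's method of \textit{exchangeable pairs} \cite{St86} estimates this distance with the help of a variable $W'$ such that $(W,W')$ has the same law as $(W',W)$. In its classical form it requires that $\E[W'-W\,|\,W]=-\lambda W$ for some $\lambda>0$, at least approximately \cite{RiRo}. D\"obler \cite{Doe} showed that it is enough for $W$ to be a sum of terms, each of which satisfies such an identity with its own constant. His result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Doe}}]\label{main}
Let $(X,X')$ be an exchangeable pair with values in a measurable space and with marginal law $\mu$. For $1\leq p\leq m$ let $F_p\in L^3(\mu)$ and $\lambda_p>0$, put $\Delta_p:=F_p(X')-F_p(X)$, and suppose that
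\[\E[\Delta_p\,|\,X]=-\lambda_pF_p(X).\]
If $W:=\sum_{p=1}^mF_p(X)$ has mean zero and variance one, then
\begin{align*}
d_\W(W,Z)&\leq\sqrt{\frac2\pi}\biggl(\Var\Bigl(\sum_{p,q=1}^m\frac{1}{2\lambda_p}\E[\Delta_p\Delta_q\,|\,X]\Bigr)\biggr)^{1/2}\\
&\quad+\frac12\sum_{p,q,r=1}^m\frac{1}{\lambda_p}\E\bigl[\abs{\Delta_p}\Delta_q\Delta_r\bigr].
\end{align*}
\end{theorem}

The hypothesis in \cite{Doe} that the $\lambda_p$ be distinct will not be needed. The proof given there passes through the Markov generator of the pair and its carr\'e du champ operator. The shortest route previously known to us avoids these operators. One checks that $(W,W',\frac12\sum_p\Delta_p/\lambda_p)$, with $W':=\sum_pF_p(X')$, is a \textit{Stein coupling}, and applies Taylor's formula as in Chen and R\"ollin \cite[Corollary 2.2]{ChRo}.

Both routes leave the analytic work to the same lemma: for $1$-Lipschitz $h$, the bounded solution of the Stein equation $f'(x)-xf(x)=h(x)-\E[h(Z)]$ satisfies
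\begin{equation}\label{factors}
\norm{f'}_\infty\leq\sqrt{2/\pi}\qquad\text{and}\qquad\norm{f''}_\infty\leq2.
\end{equation}
Once \eqref{factors} is granted, the coupling argument takes only a few lines. The standard proof of \eqref{factors} is much longer, see \cite[Lemma 2.4]{CGS}. It requires solving the equation, deriving integral formulas for $f'$ and $f''$, and controlling their kernels by inequalities for Mills' ratio.

The purpose of this note is to remove that lemma from the proof. We differentiate $\E[h(W\cos\theta+Z\sin\theta)]$ with respect to $\theta$ and split the derivative into two terms. The first gives the variance term at once, with the constant $\sqrt{2/\pi}$ appearing as $\E\abs{Z}$. After $X$ and $X'$ are swapped, the second is an integral of $h'$ against one explicit function, and that function is the error of the trapezoidal rule for the derivative of the normal density. Only one derivative of $h$ is ever taken, and no result beyond calculus and conditional expectation is quoted.

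\subsection{Further links to the literature}
Several ideas used below are due to others. Antisymmetric functions of the pair go back to Stein \cite{St86}, and Chatterjee \cite{Cha} used them to represent a general centered functional. Fang and Koike \cite[Section 7.1]{FK23} pointed out that D\"obler's setting is of this form. The rotation is Gaussian interpolation in the sense of Slepian. R\"ollin \cite{Ro13} combined it with couplings and explained how it underlies the solution of the Stein equation.

The closest earlier work is that of Fang and Koike. In \cite{FK22} they used the symmetry of the pair to gain an order in a Taylor expansion of the Stein solution. In \cite[Theorems 2.1 and 7.1]{FK23}, building on Bonis \cite{Bon}, they obtained $p$-Wasserstein bounds along the same interpolation, truncating the jump $W'-W$ at the scale of the added noise. Our two estimates in Lemma \ref{kernel}, one for small and one for large jumps, reflect this idea. Their argument rests on a transport inequality for the score function and on Hermite expansions. It yields unspecified constants, and so does not give Theorem \ref{main}. What we add is the exact formula \eqref{swap} for the remainder and its direct estimate in $L^1$, which replace these tools and give explicit constants.

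\subsection{Structure of the paper}
Section \ref{setup} fixes the notation and states an abstract bound that contains Theorem \ref{main}, followed by two extensions. The proofs are in Section \ref{proofs}. The whole proof of Theorem \ref{main} is in Subsection \ref{mainproof}, and it does not use the extensions.

\section{Setup and main abstract results}\label{setup}
\subsection{Basic setup}
Throughout, $(X,X')$ is an exchangeable pair with values in an arbitrary measurable space, $\mu$ is the law of $X$, and $Z$ is independent of $(X,X')$. Given measurable functions $F$ and $g$ with $g(x',x)=-g(x,x')$, we put
\[W:=F(X),\qquad W':=F(X'),\qquad\Delta:=W'-W,\qquad G:=g(X,X'),\]
and we assume that $W$ and $G$ are square-integrable. The pair enters only through the fact that swapping $X$ and $X'$ preserves expectations while turning $(W,\Delta,G)$ into $(W',-\Delta,-G)$. For example, $\E[GW']=-\E[GW]$, that is,
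\begin{equation}\label{anti}
\E[G\Delta]=-2\,\E[GW].
\end{equation}
The right-hand sides of our bounds are allowed to be infinite.

\subsection{Normal approximation results}
We begin with the statement from which Theorem \ref{main} follows.

\begin{theorem}\label{abs}
Suppose that $\E[G\,|\,X]=-W$, and let $T:=\frac12\E[G\Delta\,|\,X]$. Then
\[d_\W(W,Z)\leq\sqrt{\frac2\pi}\,\E\abs{1-T}+\frac12\,\E\bigl[\abs{G}\Delta^2\bigr].\]
\end{theorem}

The analogue of the second bound in \eqref{factors} is false in dimension two and higher, see \cite{GMS}. Since our proof does not use that bound, it carries over to random vectors. In the next statement we also allow a remainder in the regression identity and lower the constant. We write $\abs{\cdot}$ for the Euclidean norm.

\begin{theorem}\label{multi}
Let $W$ and $G$ take values in $\R^d$, let $Z$ be standard normal in $\R^d$, and put $R:=W+\E[G\,|\,X]$ and $T:=\frac12\E[G\Delta^{\top}\,|\,X]$. Then
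\[d_\W(W,Z)\leq\E\abs{R}+\E\abs{(I_d-T)Z}+\frac13\,\E\bigl[\abs{G}\abs{\Delta}^2\bigr].\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The middle term equals $\sqrt{2/\pi}\,\E\abs{1-T}$ if $d=1$. In general it is at most the expected Hilbert--Schmidt norm of $I_d-T$.
\item We claim no novelty for the order of this bound. For $G=\Delta/\lambda$ and $\E\abs{\Delta}^4<\infty$, a bound of the same shape with an unspecified constant can be deduced from \cite[Theorem 2.1]{FK23}. Nor is $1/3$ the best constant on the line, where Stein's symmetrization \cite[Lecture III]{St86} combined with \eqref{factors} gives $1/4$.
\end{enumerate}
\end{remark}

D\"obler also states his bounds in operator form. To recover them, define $LF$ and $\Gamma(F,H)$ for real-valued $F,H\in L^2(\mu)$ by
\begin{align*}
LF(X)&=\E[F(X')-F(X)\,|\,X],\\
\Gamma(F,H)(X)&=\tfrac12\E\bigl[(F(X')-F(X))(H(X')-H(X))\,\big|\,X\bigr].
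\end{align*}
For $F\in L^4(\mu)$ let $Q(F):=E_\mu[F^3LF]+3E_\mu[F^2\Gamma(F,F)]$, where $E_\mu$ denotes integration with respect to $\mu$.

\begin{cor}\label{operator}
Let $F,H\in L^2(\mu)$ satisfy $LH=-F$ and $E_\mu[F^2]=1$. Then $E_\mu[\Gamma(F,H)]=1$ and
\begin{equation}\label{opbound}
d_\W(W,Z)\leq\sqrt{\frac2\pi}\,E_\mu\abs{1-\Gamma(F,H)}+\frac13\,\E\bigl[\abs{H(X')-H(X)}\Delta^2\bigr].
\end{equation}
The last term of \eqref{opbound} can be estimated as follows.
\begin{enumerate}[{\normalfont(a)}]
\item If $F\in L^4(\mu)$, it is at most $\frac{2\sqrt2}{3}\sqrt{E_\mu[FH]}\sqrt{Q(F)}$.
\item If $F=\sum_{p=1}^mF_p$ and $H=\sum_{p=1}^mF_p/\lambda_p$ with $F_p\in L^4(\mu)$, $\lambda_p>0$ and $LF_p=-\lambda_pF_p$, it is at most
\[\frac{2\sqrt2}{3}\sum_{p=1}^m\sqrt{E_\mu[F_p^2]/\lambda_p}\;\Bigl(\sum_{q=1}^mQ(F_q)^{1/4}\Bigr)^2.\]
\end{enumerate}
\end{cor}

\begin{remark}
Since $2\sqrt2/3<1$, the choice $H=-L^{-1}F$ gives both bounds of \cite[Theorem 2.8]{Doe}, and $H=\sum_pF_p/\lambda_p$ gives both bounds of \cite[Theorem 2.10]{Doe}. (For distinct $\lambda_p$, each $F_p$ is a polynomial in $L$ applied to $F$, so it lies in $L^4(\mu)$ whenever $F$ does.) The first bound of \cite[Theorem 2.13]{Doe}, which implies the other two, follows from Theorem \ref{multi} with $d=1$ and $G=\Delta/\lambda$. We do not treat the Gamma approximation considered in \cite{Doe}.
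\end{remark}

\section{Proofs}\label{proofs}
\subsection{Proofs of Theorems \ref{abs} and \ref{main}}\label{mainproof}
Let $\phi$ be the standard normal density and let $\norm{\cdot}_1$ be the norm of $L^1(\R,dz)$. For $a,z\in\R$ put
\begin{equation}\label{defk}
k_a(z):=\Bigl(1+\frac a2z\Bigr)\phi(z)-\Bigl(1-\frac a2(z-a)\Bigr)\phi(z-a).
\end{equation}
Note that $k_0=0$ and $k_{-a}(z)=k_a(-z)$.

\begin{lemma}\label{kernel}
One has $\displaystyle\kappa:=\int_0^\infty\norm{k_b}_1\,\frac{db}{b^3}<1$.
\end{lemma}

\begin{proof}
As $z\phi(z)=-\phi'(z)$, two integrations by parts give the trapezoidal error formula
\[k_b(z)=\phi(z)-\phi(z-b)-\frac b2\bigl(\phi'(z)+\phi'(z-b)\bigr)=-\frac12\int_0^bt(b-t)\phi'''(z-t)\,dt.\]
Hence $\norm{k_b}_1\leq2+b\norm{\phi'}_1$ and $\norm{k_b}_1\leq b^3\norm{\phi'''}_1/12$. Here $\norm{\phi'}_1=2\phi(0)<1$. The function $\phi''(z)=(z^2-1)\phi(z)$ has its extrema at $0$ and $\pm\sqrt3$, so its total variation is $\norm{\phi'''}_1=2\phi(0)+8\phi(\sqrt3)<2$. Therefore
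\[\kappa\leq\int_0^3\frac{db}{6}+\int_3^\infty\frac{2+b}{b^3}\,db=\frac12+\frac19+\frac13<1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
By mollification it suffices to consider $h\in C^1(\R)$ with $\abs{h'}\leq1$. For $0<\theta<\pi/2$ write
\[c:=\cos\theta,\qquad s:=\sin\theta,\qquad Y:=cW+sZ,\qquad a:=c\Delta/s,\]
and let $u(\theta):=\E[h(Y)]$. By dominated convergence, $u'(\theta)=\E[(cZ-sW)h'(Y)]$ and $\E[h(Z)]-\E[h(W)]=\int_0^{\pi/2}u'(\theta)\,d\theta$. Since $Z$ is independent of $(X,X')$, we have $\E[sG(1+aZ/2)\,|\,X,Z]=-sW+cTZ$. As $Y$ is a function of $(X,Z)$, it follows that
\begin{equation}\label{split}
u'(\theta)=c\,\E\bigl[(1-T)Zh'(Y)\bigr]+s\,\E\Bigl[G\Bigl(1+\frac a2Z\Bigr)h'(Y)\Bigr].
\end{equation}

Swapping $X$ and $X'$ changes the signs of $G$ and $a$ and turns $Y$ into $cW+s(Z+a)$. The last expectation in \eqref{split} is therefore equal to $-\E[G(1-aZ/2)h'(cW+s(Z+a))]$. Average these two expressions and integrate out $Z$, with $z=Z$ in the first and $z=Z+a$ in the second. By \eqref{defk} the result is
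\begin{equation}\label{swap}
\E\Bigl[G\Bigl(1+\frac a2Z\Bigr)h'(Y)\Bigr]=\frac12\,\E\Bigl[G\int_\R h'(cW+sz)\,k_a(z)\,dz\Bigr].
\end{equation}
Since $\abs{h'}\leq1$ and $Z$ is independent of $T$, we obtain
\[\abs{u'(\theta)}\leq c\,\E\abs{Z}\,\E\abs{1-T}+\frac s2\,\E\bigl[\abs{G}\,\norm{k_{\abs{a}}}_1\bigr].\]

It remains to integrate over $\theta$. We have $\E\abs{Z}=\sqrt{2/\pi}$ and $\int_0^{\pi/2}c\,d\theta=1$. For $\Delta\neq0$, the substitution $b=\abs{\Delta}\cot\theta$ and the inequality $s\leq\tan\theta=\abs{\Delta}/b$ give
\begin{equation}\label{scale}
\int_0^{\pi/2}s\,\norm{k_{\abs{a}}}_1\,d\theta=\int_0^\infty\frac{s^3}{\abs{\Delta}}\,\norm{k_b}_1\,db\leq\kappa\abs{\Delta}^2.
\end{equation}
For $\Delta=0$ the left-hand side vanishes. Tonelli's theorem and Lemma \ref{kernel} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G:=\sum_p\Delta_p/\lambda_p$. Then $\E[G\,|\,X]=-W$ and $\Delta=\sum_q\Delta_q$, so $T$ is the random variable whose variance appears in the statement. By \eqref{anti}, $\E[T]=\E[W^2]=1$, whence $\E\abs{1-T}\leq\sqrt{\Var(T)}$. Finally, $\abs{G}\Delta^2\leq\sum_{p,q,r}\abs{\Delta_p}\Delta_q\Delta_r/\lambda_p$. Now apply Theorem \ref{abs}.
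\end{proof}

\subsection{Proofs of the extensions}

\begin{proof}[Proof of Theorem \ref{multi}]
We first show that $\kappa<2/3$. Let $\beta:=\sqrt{2/\pi}<4/5$. The even function $x\mapsto\E\abs{Z_1+x}$, with $Z_1$ standard normal on $\R$, equals $\beta$ at zero and has second derivative $2\phi\leq\beta$. It is thus at most $\beta(1+x^2/2)$, and \eqref{defk} gives
\[\norm{k_b}_1\leq b\,\E\abs{Z_1+2/b}\leq\beta(b+2/b),\qquad b>0.\]
Moreover, $\norm{\phi'''}_1=\beta(1+4e^{-3/2})<19\beta/10$. Splitting the integral at $b=3$ as before,
\[\kappa\leq\beta\Bigl(\frac{19}{40}+\frac13+\frac{2}{81}\Bigr)=\frac{2699}{3240}\,\beta<\frac56\cdot\frac45=\frac23.\]

Now let $h\in C^1(\R^d)$ with $\abs{\nabla h}\leq1$, and define $c,s,Y,a,u$ as in the proof of Theorem \ref{abs}. This time $\E[sG(1+a\cdot Z/2)\,|\,X,Z]=s(R-W)+cTZ$. The steps leading to \eqref{split} and \eqref{swap} therefore give
\[u'(\theta)=\E\bigl[\bigl(c(I_d-T)Z-sR\bigr)\cdot\nabla h(Y)\bigr]+\frac s2\,\E\Bigl[G\cdot\int_{\R^d}\nabla h(cW+sz)\,K_a(z)\,dz\Bigr],\]
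where, with $\phi_d$ denoting the density of $Z$,
\[K_a(z):=\Bigl(1+\frac{a\cdot z}{2}\Bigr)\phi_d(z)-\Bigl(1-\frac{a\cdot(z-a)}{2}\Bigr)\phi_d(z-a).\]
In orthonormal coordinates in which $a=(\abs{a},0,\dotsc,0)$, we have $K_a(z)=k_{\abs{a}}(z_1)\phi(z_2)\dotsm\phi(z_d)$. Hence $\int_{\R^d}\abs{K_a(z)}\,dz=\norm{k_{\abs{a}}}_1$. Integrating over $\theta$ and using \eqref{scale} proves the claim, since $\kappa/2<1/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{operator}]
Apply Theorem \ref{multi} with $d=1$ and $G:=H(X')-H(X)$. Then $R=0$ and $T=\Gamma(F,H)(X)$, which gives \eqref{opbound}, and $\E[T]=1$ by \eqref{anti}. Using \eqref{anti} with $H$ in place of $F$, we also get $\E[G^2]=2E_\mu[FH]$.

Let $F\in L^4(\mu)$. Swapping $X$ and $X'$ shows that $\E[\Delta^4]=-2\,\E[W\Delta^3]$. Expanding the identity $\E[(W+\Delta)^4-W^4]=0$ then yields
\[\E[\Delta^4]=4\,\E[W^3\Delta]+6\,\E[W^2\Delta^2]=4Q(F).\]
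Part (a) follows from $\E[\abs{G}\Delta^2]\leq\E[G^2]^{1/2}\E[\Delta^4]^{1/2}$. For (b), apply Minkowski's inequality in this product to $G=\sum_p\Delta_p/\lambda_p$ and $\Delta=\sum_q\Delta_q$, where $\Delta_p:=F_p(X')-F_p(X)$. The two computations above give $\E[\Delta_p^2]=2\lambda_pE_\mu[F_p^2]$ and $\E[\Delta_q^4]=4Q(F_q)$, and the bound follows.
\end{proof}

\end{document}
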